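\documentclass{article}
\title{Ryser's Conjecture with Congestion:\\
Half-Integral Matchings and a K\H{o}nig Theorem\\ for $r$-Partite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assm}{Assumptions}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\maketitle

\begin{abstract}
Ryser's Conjecture asserts that $\tau \leq (r-1)\nu$ in every $r$-partite $r$-uniform hypergraph, where $\tau$ is the vertex cover number and $\nu$ the matching number. It is a theorem for $r \leq 3$, and counterexamples for large $r$ were announced in 2026. We prove that it holds for \emph{every} $r$ once the matching is allowed to be half-integral. In fact, for large $r$ the factor $r-1$ can then be replaced by $\frac23(r+1)$. More generally, if $\nu_b$ is the largest size of a multiset of edges using no vertex more than $b$ times, then $(2b-1)\tau \leq (r+1)\nu_b$.

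This yields an extension of K\H{o}nig's Theorem to all uniformities: there is always a multiset of $\tau$ edges using no vertex more than $\lceil r/2 \rceil + 1$ times, and this is within one of the best possible. For all sufficiently large odd $r$ we determine the optimum exactly, namely $(r+1)/2$.
\end{abstract}

\section{Introduction} \label{sec:intro}

An \emph{$r$-partite $r$-graph} $\cH$ consists of disjoint finite \emph{vertex classes} $V_1, \dots, V_r$ and a collection of \emph{edges}, each made up of one vertex from every class. We always assume that $r \geq 2$ and that there is at least one edge. The \emph{matching number} $\nu(\cH)$ is the maximum number of pairwise disjoint edges, and the \emph{vertex cover number} $\tau(\cH)$ is the minimum number of vertices needed to meet all edges. The linear relaxations of these two parameters have a common value $\tau^*(\cH)$. As the vertices of a maximal matching meet every edge, we have
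\[
	\nu(\cH) \leq \tau^*(\cH) \leq \tau(\cH) \leq r\nu(\cH).
\]
The last inequality does not use the vertex classes, and the central problem of the area has been to improve it.

\begin{conj}[Ryser's Conjecture]
Every $r$-partite $r$-graph $\cH$ satisfies $\tau(\cH) \leq (r-1)\nu(\cH)$.
\end{conj}

The case $r = 2$ is K\H{o}nig's Theorem. Aharoni~\cite{aharoni} settled $r = 3$ with a topological argument, and Haxell, Narins, and Szab\'o~\cite{HNS1, HNS2} determined the hypergraphs attaining equality in his theorem. For $r = 4, 5$ the conjecture holds when $\nu = 1$ (see Tuza~\cite{tuza}), and Haxell and Scott~\cite{haxellscott} obtained $\tau \leq (r - \epsilon)\nu$ for some $\epsilon > 0$. White~\cite{white} recently proved the case $r = 4$, $\nu = 2$. In September 2026, OpenAI~\cite{openai1, openai2} announced $r$-partite $r$-graphs with $\nu = 1$ and $\tau = r$ for infinitely many $r$. For these $r$ the vertex classes give no improvement at all on the trivial bound.

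What does hold for every $r$ are two fractional statements. F\"uredi~\cite{fueredi} proved that $\tau^* \leq (r-1)\nu$, and Lov\'asz~\cite{lovasz} proved that
\begin{equation} \label{eq:lovasz}
	\tau(\cH) \leq \frac{r}{2}\,\tau^*(\cH).
\end{equation}
Aharoni, Holzman, and Krivelevich~\cite{AHK} showed that the factor $r/2$ is best possible. Thus Ryser's inequality is true if we accept arbitrary fractional matchings, with no control on their denominators. In this paper we show that denominator $2$ is enough.

\subsection{Matchings with Congestion}

A \emph{$b$-matching} is a multiset of edges in which every vertex appears at most $b$ times. We call $b$ the \emph{congestion}, and write $\nu_b(\cH)$ for the maximum size of a $b$-matching. So $\nu_b(\cH)/b$ is the largest weight of a fractional matching whose values are multiples of $1/b$, and it lies between $\nu(\cH)$ and $\tau^*(\cH)$. The case $b = 2$ is that of \emph{half-integral} matchings. This relaxation is familiar from other packing problems, for example from Reed's theorem on odd cycles~\cite{reed}.

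The vertices used $b$ times by a maximal $b$-matching form a cover, so $\tau \leq r\nu_b/b$. We are not aware of an earlier improvement on this for fixed $b$ and large $r$. In particular, none follows by combining~\eqref{eq:lovasz} with the bound $r-1$ of Parekh and Pritchard~\cite{parekhpritchard} on the integrality gap for $b$-matchings. Our first theorem says that $b = 1$ is the only congestion at which Ryser's inequality can fail.

\begin{thm}[Half-Integral Ryser Theorem] \label{thm:half}
Let $\cH$ be an $r$-partite $r$-graph and let $b \geq 2$. Then
\[
	\tau(\cH) \leq (r-1)\,\frac{\nu_b(\cH)}{b}.
\]
\end{thm}

For $r \geq 5$ this is a consequence of the following bound.

\begin{thm} \label{thm:general}
Let $\cH$ be an $r$-partite $r$-graph and let $b \geq 1$. Then
\[
	\tau(\cH) \leq \frac{r+1}{2b-1}\,\nu_b(\cH).
\]
\end{thm}

For no $r$ and $b$ can the coefficient be smaller than $r/(2b)$; see Proposition~\ref{prop:example}. In terms of $\nu_b/b$, Theorem~\ref{thm:general} gives factors of about $r, \frac23 r, \frac35 r, \frac47 r, \dots$ for $b = 1, 2, 3, 4, \dots$. It thus interpolates between the trivial bound and the bound of Lov\'asz.

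K\H{o}nig's Theorem can be read as saying that a bipartite graph has $\tau$ edges with congestion $1$. It is natural to ask what congestion is needed in higher uniformity.

\begin{defn}
Let $c(r)$ be the least $b$ such that $\nu_b(\cH) \geq \tau(\cH)$ for every $r$-partite $r$-graph $\cH$.
\end{defn}

We have $c(2) = 1$, and Aharoni's Theorem gives $c(3) \leq 2$. Ryser's Conjecture would have given $c(r) \leq r-1$, while~\eqref{eq:lovasz} and randomized rounding give $c(r) \leq r/2 + O(\sqrt{r \log r})$. We determine $c(r)$ to within one for all $r$, and exactly for large odd $r$.

\begin{thm} \label{thm:konig}
For every $r \geq 2$ we have
\[
	\lceil r/2 \rceil \leq c(r) \leq \lceil r/2 \rceil + 1.
\]
If $r$ is odd and sufficiently large, then $c(r) = (r+1)/2$.
\end{thm}

\subsection{The Method}

We build a $b$-matching one edge at a time, using only the fact that any set of fewer than $\tau$ vertices is avoided by some edge. For each vertex class separately, we keep the chosen edges sorted into $b$ layers, so that no vertex of that class is repeated within a layer. A new edge then has to avoid only one layer in each class, and we may select large layers in some classes if we select small ones in others. Trading the classes against each other in this way is inspired by the thresholds in Lov\'asz's proof of~\eqref{eq:lovasz} (see also~\cite{AHK}). There they are used to round a fractional cover, whereas here they are used to construct edges.

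The question is in what order to fill the layers. After rescaling, the layer sizes move in a Euclidean space, and a selection that uses the whole budget of $\tau$ vertices moves them tangentially to a sphere. Following polygonal approximations of quarter circles proves Theorems~\ref{thm:half} and~\ref{thm:general}. The exact value of $c(r)$ needs two more ingredients. We almost eliminate the approximation error by running the classes slightly out of phase, and we obtain a better starting point from a stability version of~\eqref{eq:lovasz}.

\subsection{The Structure of the Paper}

Section~\ref{sec:layers} sets up layered systems and the Path Lemma, which turns suitable curves into $b$-matchings. Theorems~\ref{thm:half} and~\ref{thm:general} are proved in Section~\ref{sec:half}, and Theorem~\ref{thm:konig} in Section~\ref{sec:konig}. Section~\ref{sec:remarks} discusses what remains open. The Appendix contains proofs of two known facts in the form we use them.

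\section{Layered Systems} \label{sec:layers}

In this section we reduce lower bounds on $\nu_b$ to a continuous problem about $r \times b$ matrices.

\begin{assm}
Throughout Sections~\ref{sec:layers}--\ref{sec:konig}, $\cH$ is an $r$-partite $r$-graph and $b$ is a positive integer.
\end{assm}

A \emph{multiple} of $\cH$ is an $r$-partite $r$-graph $\cG$ that is a vertex-disjoint union of copies of $\cH$, where the vertex classes of each copy may be permuted. Both $\tau$ and $\nu_b$ are additive over disjoint unions, so
\begin{equation} \label{eq:ratio}
	\nu_b(\cG)/\tau(\cG) = \nu_b(\cH)/\tau(\cH).
\end{equation}
We measure sizes in $\cG$ in the unit $u(\cG) = \tau(\cG)/r$.

\begin{defn}
A \emph{layered system} in a multiple $\cG$ of $\cH$ is a multiset $F$ of edges of $\cG$ together with, for each $i \in \{1, \dots, r\}$, a partition of $F$ into (possibly empty) \emph{layers} $F_{i1}, \dots, F_{ib}$, such that the members of each $F_{ij}$ have pairwise distinct vertices in the $i$th class. Its \emph{profile} is the $r \times b$ matrix with entries $\abs{F_{ij}}/u(\cG)$. A matrix is \emph{attainable} if it is a limit of profiles of layered systems in multiples of $\cH$. A vector in $\R^b$ is \emph{attainable} if the matrix with all $r$ rows equal to it is attainable.
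\end{defn}

All rows of an attainable matrix have the same sum, which we call its \emph{size}.

\begin{lem} \label{lem:basic}
The set of attainable matrices is closed, convex, invariant under permutations of the rows, and contains $0$. If some attainable matrix has size $s$, then $\nu_b(\cH) \geq s\tau(\cH)/r$.
\end{lem}

\begin{proof}
The set is closed by definition, the empty system has profile $0$, and renaming the classes permutes the rows. Given layered systems in $\cG$ and $\cG'$, take a disjoint union of $k$ copies of the first and $k'$ copies of the second. Its profile is the average of the two profiles with weights proportional to $k\,u(\cG)$ and $k'u(\cG')$. Convexity follows by taking limits.

In a layered system, a vertex of the $i$th class appears at most once in each of $F_{i1}, \dots, F_{ib}$. Hence $F$ is a $b$-matching, and by~\eqref{eq:ratio} the size $\abs{F}/u(\cG)$ of its profile is at most $r\nu_b(\cH)/\tau(\cH)$.
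\end{proof}

For matrices we write $\ip{w}{m} = \sum_{i,j} w_{ij}m_{ij}$, and inequalities between matrices are entrywise.

\begin{defn}
A \emph{move} is an $r \times b$ matrix of zeros and ones with exactly one $1$ in each row. The \emph{cost} of a move $w$ at a matrix $m$ is $\ip{w}{m}$. A matrix is \emph{admissible at $m$} if it is a convex combination of moves, each of cost at most $r$ at $m$.
\end{defn}

\begin{lem} \label{lem:step}
Let $m$ be attainable, let $w$ be a move, and let $\lambda \geq 0$. If $\ip{w}{m + \lambda w} < r$, then $m + \lambda w$ is attainable.
\end{lem}

\begin{proof}
Consider a layered system in $\cG$ whose profile $m'$ satisfies $\ip{w}{m'} < r$. For each $i$, the $i$th row of $w$ selects one of the layers $F_{ij}$. Mark the vertices that this layer uses in the $i$th class. In total we mark $u(\cG)\ip{w}{m'} < \tau(\cG)$ vertices, so some edge of $\cG$ has no marked vertex. Adding it to $F$ and to each selected layer gives a layered system with profile $m' + w/u(\cG)$.

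Now take layered systems in multiples $\cG_n$ with profiles $m_n \to m$. Replacing a system by several disjoint copies does not change its profile, so we may assume $u(\cG_n) \to \infty$. For large $n$ we have $\ip{w}{m_n + \lambda w} < r$, so the step above can be performed $\lfloor \lambda u(\cG_n) \rfloor$ times. The resulting profiles tend to $m + \lambda w$.
\end{proof}

\begin{lem}[Path Lemma] \label{lem:path}
Let $\mu \colon [0, T] \to \R^{r \times b}$ be continuous and piecewise continuously differentiable, and suppose that $\mu'(t)$ is admissible at $\mu(t)$ for all but finitely many $t$. If $m$ is attainable and $m \leq \mu(0)$, then $m + \mu(T) - \mu(0)$ is attainable.
\end{lem}

\begin{proof}
Each entry of $\mu$ is nondecreasing with slope at most $1$. Fix $\epsilon > 0$ and choose $0 = t_0 \leq \dots \leq t_n = T$ with gaps at most $\epsilon$. Let $W_k$ be the set of moves of cost at most $r$ at $\mu(t_k)$. By monotonicity, $\mu'(t)$ lies in the convex hull of $W_k$ for all but finitely many $t \in [t_k, t_{k+1}]$. Integrating, we get
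\[
	\mu(t_{k+1}) - \mu(t_k) = \sum_{w \in W_k} \lambda_{k,w}\, w
\]
with all $\lambda_{k,w} \geq 0$. Moreover, $\ip{w}{\mu(t_{k+1})} \leq (1 + \epsilon)r$ for $w \in W_k$.

Put $\alpha = 1/(1 + 2\epsilon)$. The matrix $\alpha m$ is attainable by Lemma~\ref{lem:basic}. Add to it the terms $\alpha\lambda_{k,w}w$ one at a time, in order of increasing $k$. After a term with indices $k, w$ has been added, the current matrix is at most $\alpha\mu(t_{k+1})$, so the cost of $w$ at it is less than $r$. By Lemma~\ref{lem:step} every matrix along the way is attainable. The last one is $\alpha(m + \mu(T) - \mu(0))$, and we let $\epsilon \to 0$.
\end{proof}

\section{The Half-Integral Theorem} \label{sec:half}

In this section all rows of our matrices are equal, and only two coordinates change at a time. For $0 \leq k \leq r$, consider the vectors
\[
	v_k = (k,\, r-k) \qquad \text{and} \qquad n_k = \frac{(r-k,\, -k)}{\|v_k\|}
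\]
in the Euclidean plane. Thus $n_k$ is a unit vector perpendicular to $v_k$, with $n_r = (0,-1)$ and $n_0 = (1,0)$. Let $\theta_k$ be the angle between $v_{k-1}$ and $v_k$, which is also the angle between $n_{k-1}$ and $n_k$, and put
\[
	\rho_r = \prod_{k=1}^r \cos\theta_k .
\]

\begin{lem} \label{lem:rho}
We have $\rho_2 = \frac12$, $\rho_3 = \frac{16}{25}$, $\rho_4 = \frac{18}{25}$, and $\rho_r \geq 1 - \frac{\pi}{2r}$ for all $r \geq 2$.
\end{lem}

\begin{proof}
Computing the cosines gives
\[
	\rho_2 = \Big(\frac{1}{\sqrt2}\Big)^2, \qquad
	\rho_3 = \frac{2}{\sqrt5}\cdot\frac45\cdot\frac{2}{\sqrt5}, \qquad
	\rho_4 = \Big(\frac{3}{\sqrt{10}}\cdot\frac{2}{\sqrt5}\Big)^2 .
\]
The points $v_k$ are spaced $\sqrt2$ apart on a line at distance $r/\sqrt2$ from the origin, so $\theta_k \leq 2/r$. Since $\sum_k \theta_k = \pi/2$, we obtain
\[
	\rho_r \geq \prod_k \big(1 - \theta_k^2/2\big) \geq 1 - \frac12\sum_k \theta_k^2 \geq 1 - \frac{\pi}{2r}. \qedhere
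\]
\end{proof}

\begin{lem}[Turning Lemma] \label{lem:turn}
Suppose that two coordinates of an attainable vector form the pair $(1,1) + z$, where $z \in \R^2$. Suppose that for some $k$ we have $\ip{v_k}{z} \leq 0$ and $R := \ip{n_k}{z} \geq 0$. Then for some $R'$ with $\rho_r R \leq R' \leq R$, replacing this pair by $(1 + R', 1)$ gives an attainable vector.
\end{lem}

\begin{proof}
Consider the moves that select the first of the two coordinates in $k$ rows and the second in the other $r-k$ rows. Their average has $v_k/r$ in these coordinates in every row, and zeros elsewhere. When the pair equals $(1,1) + z'$ in every row, each of these moves has cost $r + \ip{v_k}{z'}$. By the Path Lemma we may therefore travel from $z$ in direction $v_k$ until $\ip{v_k}{z'} = 0$. We arrive at the orthogonal projection of $z$ onto the line spanned by $n_k$, which is $R n_k$.

If $k \geq 1$, then
\[
	\ip{v_{k-1}}{n_k} = \frac{(k-1)(r-k) - k(r-k+1)}{\|v_k\|} = -\frac{r}{\|v_k\|} < 0 .
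\]
So the same step with $k-1$ in place of $k$ takes us from $Rn_k$ to $R\cos\theta_k \, n_{k-1}$. Continuing down to index $0$, we reach $R'n_0 = (R', 0)$ with $R' = R\prod_{j=1}^k \cos\theta_j$.
\end{proof}

\begin{prop} \label{prop:main}
We have $r\nu_b(\cH) \geq \big(b + (b-1)\rho_r\big)\tau(\cH)$.
\end{prop}

\begin{proof}
The move selecting the first coordinate in every row has cost $rt$ at $(t, 0, \dots, 0)$. Hence $(1, 0, \dots, 0)$ is attainable by the Path Lemma. The Turning Lemma with $z = (0,-1)$ and $k = r$ replaces a pair $(1,0)$ by a pair $(1 + R', 1)$ with $R' \geq \rho_r$. Apply it to coordinates $1$ and $2$, then to coordinates $2$ and $3$, and so on. We get an attainable vector whose first $b-1$ coordinates are at least $1 + \rho_r$ and whose last coordinate is $1$. Now use Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
For $r = 2$ and $r = 3$ we have $\tau(\cH) \leq (r-1)\nu(\cH)$ by the theorems of K\H{o}nig and Aharoni~\cite{aharoni}, and $\nu(\cH) \leq \nu_b(\cH)/b$. For $r \geq 4$, Lemma~\ref{lem:rho} gives $\rho_r \geq 2/(r-1)$, since $\rho_4 > 2/3$ and $\rho_r \geq 1 - \pi/10 > 1/2$ for $r \geq 5$. As $b \geq 2$, it follows that
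\[
	b + (b-1)\rho_r \geq b\Big(1 + \frac{\rho_r}{2}\Big) \geq \frac{br}{r-1},
\]
and Proposition~\ref{prop:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $\rho_r \geq 1 - 2/(r+1)$. For $r = 2, 3$ this is read off from Lemma~\ref{lem:rho}, and for $r \geq 4$ it follows from that lemma and $\pi(r+1) \leq 4r$. Hence
\[
	b + (b-1)\rho_r \geq 1 + (b-1)\frac{2r}{r+1} \geq (2b-1)\frac{r}{r+1},
\]
and again we apply Proposition~\ref{prop:main}.
\end{proof}

\section{The Optimal Congestion} \label{sec:konig}

To find $c(r)$ exactly for odd $r$, we must replace $r+1$ by $r$ in Theorem~\ref{thm:general}. The main theorem of this section does so in the relevant range.

\begin{thm} \label{thm:sharp}
There is an $r_0$ such that if $r \geq r_0$ and $r/2 \leq b \leq r$, then every $r$-partite $r$-graph $\cH$ satisfies $r\nu_b(\cH) \geq (2b-1)\tau(\cH)$.
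\end{thm}

Each of the $b-1$ turns in Proposition~\ref{prop:main} loses an amount of order $1/r$, and these losses add up to a constant. We first make their total arbitrarily small, and then gain a constant at the start to pay for what is left. Whenever we require $r$ to be large, the threshold does not depend on $\cH$ or $b$.

\subsection{Running the Classes out of Phase}

\begin{prop} \label{prop:phase}
For every $\epsilon \in (0,1)$ the following holds for all sufficiently large $r$. If $3 \leq b \leq r$ and $(p, 1, 0, \dots, 0)$ is attainable with $p \leq 3$, then some attainable matrix has size at least $p + 2b - 3 - \epsilon$.
\end{prop}

\begin{proof}
We begin with a curve made of exact quarter circles. Let $d \colon \R \to [1, \sqrt2]$ be the function of period $2$ with $d(s) = \sqrt{2 - (s-1)^2}$ for $0 \leq s \leq 2$. It is strictly monotone between consecutive integers. For $0 < s < 2$ we have $d'(s) = (1-s)/d(s) \in (-1,1)$. So $d$ is $1$-Lipschitz, and away from the even integers the function $\beta = (1 + d')/2$ is continuous with values in $(0,1)$.

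Define $\gamma \colon [0, 2(b-2)] \to \R^b$ as follows. For $t = 2(j-2) + s$ with $2 \leq j \leq b-1$ and $0 \leq s \leq 2$, let
\[
	\gamma(t) = \Big(p,\ 2, \dots, 2,\ \frac{1 + s + d(s)}{2},\ \frac{1 + s - d(s)}{2},\ 0, \dots, 0\Big),
\]
where the two fractions occupy positions $j$ and $j+1$. We call them the \emph{high} and the \emph{low} coordinate, and denote the value of the low one by $l(t)$. This pair runs from $(1,0)$ to $(2,1)$, so $\gamma$ is continuous and $\gamma(0) = (p, 1, 0, \dots, 0)$. The high and low coordinates increase at rates $\beta(t)$ and $1 - \beta(t)$, they differ by $d(t)$, and
\begin{equation} \label{eq:balance}
	l(t) + \beta(t)d(t) = \frac{1 + s - d(s)}{2} + \frac{d(s) + 1 - s}{2} = 1 .
\end{equation}

Put $\phi = \epsilon/5$ and $T = 2(b-2) - 3\phi$. Divide the rows into four groups, numbered $g = 0, 1, 2, 3$, of sizes $r_g \geq \lfloor r/4 \rfloor$. For $0 \leq t \leq T$, let $\mu(t)$ be the matrix whose rows in group $g$ equal $\gamma(t + g\phi)$.

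\begin{claim}
If $r$ is sufficiently large in terms of $\phi$, and none of the four numbers $t + g\phi$ is an integer, then $\mu'(t)$ is a convex combination of moves of cost at most $r + \phi$ at $\mu(t)$.
\end{claim}

\begin{proof}
Call an interval $[x, x + \phi]$ \emph{good} if its distance from $\Z$ is at least $\phi/2$. By periodicity and compactness there is a $\kappa > 0$, depending only on $\phi$, such that for every good interval
\[
	\kappa \leq \abs{d(x) - d(x + \phi)} \leq \phi
	\qquad \text{and} \qquad
	\beta(x),\, \beta(x + \phi) \in [\kappa, 1 - \kappa].
\]
Since $4\phi < 1$, at most one integer is at distance less than $\phi/2$ from $[t, t + 3\phi]$. It cannot be that close to both $[t, t + \phi]$ and $[t + 2\phi, t + 3\phi]$, so one of these two intervals is good. We treat the case where the first is good. The other case is the same with groups $0, 1$ and $2, 3$ exchanged.

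Write $d_g$, $l_g$, $\beta_g$ for the values of $d$, $l$, $\beta$ at $t + g\phi$, and let $a_g = r_g\beta_g$. To \emph{round} a real number is to replace it by its floor or its ceiling at random, preserving the expectation. Round $a_0 + a_1$, $a_2$, and $a_3$ to integers $K$, $k_2$, and $k_3$, and define the real number $y$ by
\[
	(d_0 - d_1)(y - a_0) + d_1(K - a_0 - a_1) + d_2(k_2 - a_2) + d_3(k_3 - a_3) = 0 .
\]
Then $\E y = a_0$ and $\abs{y - a_0} \leq 3\sqrt2/\kappa$. Now round $y$ to an integer $k_0$, and put $k_1 = K - k_0$. We have $\E k_g = a_g$ for all $g$, and in every outcome
\begin{equation} \label{eq:error}
	\sum_g d_g(k_g - a_g) = (d_0 - d_1)(k_0 - y) \leq \phi .
\end{equation}
Also $0 \leq k_g \leq r_g$. This is clear for $g = 2, 3$. For $g = 0, 1$ it holds for large $r$, because $\abs{k_g - a_g} \leq 3\sqrt2/\kappa + 2$ and $\kappa r_g \leq a_g \leq (1 - \kappa)r_g$.

Let $w$ be the random move which, in each group $g$, selects the high coordinate in a uniformly random set of $k_g$ rows and the low coordinate in the others. Then $\E w = \mu'(t)$. By~\eqref{eq:error} and~\eqref{eq:balance}, every outcome satisfies
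\[
	\ip{w}{\mu(t)} = \sum_g (r_g l_g + k_g d_g) \leq \sum_g r_g(l_g + \beta_g d_g) + \phi = r + \phi . \qedhere
\]
\end{proof}

Let $\lambda = r/(r + \phi)$. By the claim, the path $t \mapsto \lambda\mu(t/\lambda)$ on $[0, \lambda T]$ satisfies the hypothesis of the Path Lemma. The matrix with all rows equal to $\lambda\gamma(0)$ is attainable by Lemma~\ref{lem:basic}, and it is at most $\lambda\mu(0)$ because $\gamma$ is nondecreasing. We obtain an attainable matrix of size $\lambda(p + 1 + T)$. Since $p + 1 + T \leq 2r$ and $1 - \lambda \leq \phi/r$, this size is at least
\[
	p + 1 + T - 2\phi = p + 2b - 3 - \epsilon . \qedhere
\]
\end{proof}

\subsection{Lemmas on Nearly Extremal Fractional Covers}

To deduce Theorem~\ref{thm:sharp} from Proposition~\ref{prop:phase} we need a starting value $p > 2$, while Section~\ref{sec:half} provides only $1 + \rho_r < 2$. We shall find a better start when~\eqref{eq:lovasz} is close to an equality. The first lemma will show that in this case the weights of an optimal fractional cover, listed in decreasing order, fall off almost linearly.

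\begin{lem}[Stability Lemma] \label{lem:stability}
For every $\eta > 0$ there is a $\delta > 0$ such that the following holds for all sufficiently large $r$. Let $y \colon (0, \infty) \to [0, \infty)$ be nonincreasing with $\int_0^\infty y \leq 2 + \delta$, and suppose that
\begin{equation} \label{eq:threshold}
	\sum_{i=1}^r y(a_i) \geq r \quad \text{whenever } a_1, \dots, a_r > 0 \text{ and } \sum_{i=1}^r a_i \leq r .
\end{equation}
Then $\int_0^\infty \abs{y(a) - \max(2-a, 0)}\, da \leq \eta$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $y_n$ with parameters $r_n \to \infty$ and $\delta_n \to 0$. As $y_n(a) \leq (2 + \delta_n)/a$, Helly's selection theorem lets us pass to a subsequence that converges pointwise on $(0, \infty)$ to a nonincreasing function $y \geq 0$. Fatou's Lemma gives $\int_0^\infty y \leq 2$. Apply~\eqref{eq:threshold} to $y_n$ with $\lfloor \alpha r_n \rfloor$ arguments equal to $a$ and the rest equal to $a'$. In the limit we find that for all $\alpha \in [0,1]$ and $a, a' > 0$,
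\begin{equation} \label{eq:twopoint}
	\alpha a + (1 - \alpha)a' < 1 \quad \Longrightarrow \quad \alpha y(a) + (1 - \alpha)y(a') \geq 1 .
\end{equation}

Taking $\alpha = 1/2$ shows that $y(a) + y(2-a) \geq 2$ for every $a \in (0,2)$ at which $y$ is continuous, and hence for almost every $a \in (0,2)$. Since $\int_0^\infty y \leq 2$, equality holds almost everywhere and $\int_2^\infty y = 0$. By monotonicity, $y \leq 2$ everywhere and $y = 0$ on $(2, \infty)$.

Let $0 < a < 1$ and $1/(2-a) < \alpha \leq 1$. Then~\eqref{eq:twopoint} applies with $a'$ slightly larger than $2$, and gives $y(a) \geq 1/\alpha$. Next let $1 < a < 2$ and $0 < \alpha < 1/a$. Then~\eqref{eq:twopoint} applies with $a'$ small, and since $y(a') \leq 2$ it gives $y(a) \geq 2 - 1/\alpha$. In both cases, optimizing over $\alpha$ yields $y(a) \geq 2 - a$. Comparing integrals, we see that $y(a) = \max(2-a, 0)$ almost everywhere.

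Thus $\int y_n \to 2 = \int y$, and by Scheff\'e's Lemma $\int \abs{y_n - y} \to 0$. This contradicts the choice of the $y_n$.
\end{proof}

We use this to find about $2\tau/r$ edges that are almost disjoint.

\begin{lem} \label{lem:start}
For every $\epsilon > 0$ there is a $\delta > 0$ such that the following holds for all sufficiently large $r$. If $b \geq 2$ and $\tau^*(\cH) \leq (2 + \delta)\tau(\cH)/r$, then some vector $(p, q, 0, \dots, 0)$ with $2 - \epsilon \leq p \leq 2$ and $0 \leq q \leq \epsilon$ is attainable.
\end{lem}

\begin{proof}
Let $\eta > 0$ be small in terms of $\epsilon$, and let $\delta \leq \eta$ be as in the Stability Lemma. Let $\cG$ consist of $r+1$ copies of $\cH$ for each of the $r$ cyclic shifts of the classes, and put $u = u(\cG) = (r+1)\tau(\cH)$. Take an optimal fractional cover of $\cH$, that is, nonnegative vertex weights of total $\tau^*(\cH)$ giving each edge weight at least $1$. Let $x$ be this weighting, repeated on every copy.

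Each class of $\cG$ contains $r+1$ copies of every vertex of $\cH$. So if we rank the vertices of each class by decreasing weight, all classes have the same list of weights $x_1 \geq x_2 \geq \cdots$, which we continue with zeros. Define $y(a) = r x_{\lceil au \rceil}$ for $a > 0$. Then
\[
	\int_0^\infty y = \frac{r(r+1)\tau^*(\cH)}{u} \leq 2 + \delta .
\]
Condition~\eqref{eq:threshold} also holds. Indeed, the vertices of rank less than $\lceil a_i u \rceil$ in class $i$, taken over all $i$, number fewer than $ru = \tau(\cG)$. Some edge avoids them all, and its weight is at least $1$ and at most $\sum_i y(a_i)/r$. Hence the conclusion of the Stability Lemma holds for $y$.

Let $\ell = 2r\tau(\cH)$ and $L = \ell/u = 2r/(r+1)$, and let $s_i = (i-1)\ell/r$ for $1 \leq i \leq r$. We choose edges $e_0, \dots, e_{\ell - 1}$ of $\cG$ in turn. In class $i$, the edge $e_t$ is required to avoid the following vertices.
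\begin{itemize}
	\item If $t < \ell - s_i$: the vertices of rank at most $s_i$, and those of $e_0, \dots, e_{t-1}$.
	\item If $t \geq \ell - s_i$: the vertices of $e_{\ell - s_i}, \dots, e_{t-1}$.
\end{itemize}
In either case the number of forbidden vertices in class $i$ is at most the remainder of $s_i + t$ modulo $\ell$. These $r$ remainders are $h, h + \ell/r, \dots, h + (r-1)\ell/r$ in some order, where $0 \leq h < \ell/r$. Their sum is less than $(r+1)\ell/2 = \tau(\cG)$, so $e_t$ exists.

Let $A_i$ be the set of vertices in class $i$ used by the first $\ell - s_i$ edges, and $B_i$ the set used by the last $s_i$ edges. Then $\abs{A_i} = \ell - s_i$ and $\abs{B_i} = s_i$, and every vertex of $A_i$ has rank greater than $s_i$. Put $\sigma_i = s_i/u$ and $q_i = \abs{A_i \cap B_i}/u$. The vertices of $A_i \cap B_i$ are used twice and all others at most once. Our edges therefore form a layered system whose profile has $i$th row $(L - q_i, q_i, 0, \dots, 0)$.

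To bound the $q_i$ we count weights. Estimating $A_i$, $B_i \setminus A_i$, and $A_i \cap B_i$ by the heaviest vertices available to them, we get
\begin{align*}
	\frac{r}{u}\big(x(A_i) + x(B_i)\big)
	&\leq \int_{\sigma_i}^{L} y + \int_0^{\sigma_i - q_i} y + \int_{\sigma_i}^{\sigma_i + q_i} y \\
	&= \int_0^L y - \Big(\int_{\sigma_i - q_i}^{\sigma_i} y - \int_{\sigma_i}^{\sigma_i + q_i} y\Big).
\end{align*}
Here $0 \leq \sigma_i - q_i$ and $\sigma_i + q_i \leq L < 2$. With $2 - a$ in place of $y(a)$ the last bracket would equal $q_i^2$, so by the Stability Lemma it is at least $q_i^2 - \eta$. On the other hand, each $e_t$ has weight at least $1$, so the left-hand sides sum over $i$ to at least $r\ell/u = rL$. It follows that
\[
	\frac1r \sum_{i=1}^r q_i^2 \leq 2 + \delta + \eta - L \leq 2\eta + \frac{2}{r+1}.
\]
Let $q$ be the mean of the $q_i$. If $\eta$ is small and $r$ is large, then $q \leq \epsilon/2$ and $L \geq 2 - \epsilon/2$. Averaging the profile over all row permutations, as Lemma~\ref{lem:basic} allows, shows that $(L - q, q, 0, \dots, 0)$ is attainable.
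\end{proof}

\subsection{Proof of the K\H{o}nig-Type Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\delta$ be given by Lemma~\ref{lem:start} for $\epsilon = 1/20$, and let $r$ be large. There are two cases.

\medskip
\noindent\textbf{Case 1}. $\tau^*(\cH) > (2 + \delta)\tau(\cH)/r$.

Here randomized rounding suffices. Apply Proposition~\ref{prop:rounding} with $\alpha = (2 + \delta/2)/(2 + \delta)$. Since $\alpha e^{1 - \alpha} < 1$ is a constant and $b \geq r/2$, we have $r(\alpha e^{1-\alpha})^b \to 0$ as $r \to \infty$. So for large $r$,
\[
	r\nu_b(\cH) \geq \big(1 - r(\alpha e^{1-\alpha})^b\big)(2 + \delta/2)\,b\,\tau(\cH) \geq 2b\,\tau(\cH).
\]

\noindent\textbf{Case 2}. $\tau^*(\cH) \leq (2 + \delta)\tau(\cH)/r$.

By Lemma~\ref{lem:start}, a vector $(1 + z_1, 1 + z_2, 0, \dots, 0)$ with $z_1, -z_2 \in [0.95, 1]$ is attainable. Let $z = (z_1, z_2)$ and $k = \lfloor r/3 \rfloor$. Then $\ip{v_k}{z} \leq k - 0.95(r-k) < 0$, and $R = \ip{n_k}{z}$ satisfies
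\[
	0.95\,\frac{r}{\|v_k\|} \leq R \leq \sqrt2 .
\]
As $r \to \infty$, the lower bound tends to $0.95 \cdot 3/\sqrt5 > 1.27$, and $\rho_r \to 1$. Hence for large $r$ the Turning Lemma gives an attainable vector $(p, 1, 0, \dots, 0)$ with $2.2 \leq p \leq 3$. Proposition~\ref{prop:phase} with $\epsilon = 0.2$ then gives an attainable matrix of size at least $2b - 1$, and we are done by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:konig}]
If $b < r/2$, then the hypergraphs of Proposition~\ref{prop:example} have $\nu_b < \tau$ for large $n$. Thus $c(r) \geq \lceil r/2 \rceil$. If $b = \lceil r/2 \rceil + 1$, then $2b - 1 \geq r+1$, and Theorem~\ref{thm:general} gives $\nu_b \geq \tau$. Finally, if $r$ is odd and large and $b = (r+1)/2$, then $2b - 1 = r$, and Theorem~\ref{thm:sharp} gives $\nu_b \geq \tau$.
\end{proof}

\section{Remarks and Open Problems} \label{sec:remarks}

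Our method gives nothing new for $b = 1$. In particular, Ryser's Conjecture itself remains open for $r = 4$ and $r = 5$.

For $b \geq 2$, the best constant in $\tau \leq C\nu_b$ now lies between $r/(2b)$ and $(r+1)/(2b-1)$. Is it always $r/(2b)$? For $b = 2$ this would mean that Lov\'asz's bound~\eqref{eq:lovasz} is already achieved by half-integral matchings. A positive answer would also give $c(r) = \lceil r/2 \rceil$ for all $r$. The first undecided case is $r = 4$: does every $4$-partite $4$-graph have a $2$-matching of size $\tau$? For odd $r$, the compactness argument in the Stability Lemma leaves the threshold in Theorem~\ref{thm:konig} unspecified.

Finally, Theorem~\ref{thm:general} extends to the matroid setting of Aharoni and Berger~\cite{aharoniberger}. For $r$ matroids on a common ground set, let $\tau$ be the minimum of $\sum_i \operatorname{rank}_i(X_i)$ over all coverings of the ground set by sets $X_1, \dots, X_r$. Let $\nu_b$ be the largest size of a multiset that splits into $b$ independent sets in each of the matroids. In Section~\ref{sec:layers}, replace disjoint unions by direct sums, and require $F_{ij}$ to be independent in the $i$th matroid. In Lemma~\ref{lem:step} the spans of the selected layers have total rank less than $\tau$, so some element lies outside all of them. The rest of the proof is unchanged.

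\section{Appendix} \label{sec:appendix}

\subsection{The Lower Bound}

The following construction is essentially that of Aharoni, Holzman, and Krivelevich~\cite{AHK}.

\begin{prop} \label{prop:example}
For all $r \geq 2$ and $n \geq 1$ there is an $r$-partite $r$-graph $\cH$ with $\tau(\cH) > n$ and $\nu_b(\cH) \leq 2bn/r + 2b + 1$ for every $b$.
\end{prop}

\begin{proof}
Let each class be a copy of $\{0, 1, \dots, n\}$, and let the edges be the tuples $(a_1, \dots, a_r)$ with $\sum_i a_i \leq n$. Given a set $C$ of at most $n$ vertices, let $a_i$ be the least element of $V_i \setminus C$. Then $a_i \leq \abs{C \cap V_i}$, so $(a_1, \dots, a_r)$ is an edge avoiding $C$.

Now take a $b$-matching of size $s \geq 1$, and list its $s$ entries in one class in nondecreasing order, indexed from $0$. The entry with index $t$ is at least $\lfloor t/b \rfloor \geq t/b - 1$, so the mean entry is at least $(s-1)/(2b) - 1$. The $r$ means sum to at most $n$, which gives the bound on $s$.
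\end{proof}

\subsection{Randomized Rounding}

The next estimate is the rounding technique of Raghavan and Thompson~\cite{raghavanthompson}, followed by the usual deletion step.

\begin{prop} \label{prop:rounding}
For every $r$-partite $r$-graph $\cH$, every $b \geq 1$, and every $\alpha \in (0,1)$,
\[
	\nu_b(\cH) \geq \big(1 - r(\alpha e^{1-\alpha})^b\big)\,\alpha b\,\tau^*(\cH).
\]
\end{prop}

\begin{proof}
Let $f$ be a fractional matching of total weight $\tau^*(\cH)$. Take $X_g$ copies of each edge $g$, where the $X_g$ are independent Poisson variables with means $\alpha b f(g)$. The degree of a vertex is Poisson with mean at most $\alpha b$. By the Chernoff bound it is at least $b$ with probability at most $(\alpha e^{1-\alpha})^b$.

Delete all copies of every edge containing a vertex of degree more than $b$. What remains is a $b$-matching. A Poisson variable $X$ satisfies $\E[X h(X)] = \E X \cdot \E h(X+1)$ for bounded $h$. So the expected number of deleted copies of $g$ equals $\alpha b f(g)$ times the probability that some vertex of $g$ has degree at least $b$, and this probability is at most $r(\alpha e^{1-\alpha})^b$. Summing over $g$ proves the proposition.
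\end{proof}

\end{document}
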